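\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\im}{Im}

\title{Degrees and heights of isogeny points on curves in $Y(1)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C \subset Y(1)^2$ be a curve over a number field which has a horizontal or vertical asymptote. We prove that, for almost all $N$, the intersection of $C$ with the modular curve $Y_0(N)$ contains a Galois orbit of size at least $N/(\log N)^{2+\epsilon}$. The exponent of $N$ is optimal. Up to logarithms, this is the size predicted by Habegger's conjecture on weakly bounded height.

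We also show that, for almost all $N$, every point of the intersection has height at most $N^{2/5+\epsilon}$, and at most $N^{1/4+\epsilon}$ if $C$ is rational. No asymmetry hypothesis is required.
\end{abstract}

\maketitle

\section{Introduction}

Identify $Y(1)$ with the affine line by means of the $j$-invariant. Let $\Phi_N$ be the $N$-th modular polynomial and let $Y_0(N) \subset Y(1)^2$ be its zero locus. The degree of $\Phi_N$ in each variable is $\psi(N) = N\prod_{p \mid N}(1+1/p)$. For an algebraic point $s=(x_1,x_2)$ we put $h(s) = h(x_1)+h(x_2)$, where $h$ is the absolute logarithmic Weil height.

Let $C \subset Y(1)^2$ be a geometrically irreducible curve over a number field $K$ which is not special. Then $C \cap Y_0(N)$ has $O(\psi(N))$ points, and their heights add up to $O(\psi(N)\log 2N)$. One expects this total to be shared out evenly.

\begin{conjecture}[Habegger \cite{Hab10}] \label{conj}
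Every $s \in C \cap Y_0(N)$ satisfies $h(s) \ll_C \log 2N$.
\end{conjecture}

We say that $C$ \textbf{has an asymptote} if neither coordinate is constant on $C$ and the closure of $C$ in $\bP^1\times\bP^1$ contains a point $(\infty,a)$ or $(a,\infty)$ with $a \neq \infty$. This holds for a general curve of any bidegree $(m,n)$ with $m,n \geq 1$, and it implies that $C$ is not special. For such a curve, $C\cap Y_0(N)$ contains a point with a coordinate whose absolute value is exponentially large in $N$ (Lemma~\ref{top}). Conjecture~\ref{conj} forces this point to have degree $\gg N/\log N$.

In this paper we prove this prediction for almost all $N$, up to a power of $\log N$. We also obtain a bound towards Conjecture~\ref{conj} itself. We do not prove the conjecture: both results allow a sparse set of exceptional levels, and our bound for the heights of all the points is a power of $N$.

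\subsection{Statement of main theorems}

Implied constants depend only on $C$ and $K$. ``Almost all'' refers to natural density, among the integers or among the primes.

\begin{theorem} \label{degree-thm}
Suppose that $C$ has an asymptote. Let $D(N)$ be the largest degree over $K$ of a point of $C\cap Y_0(N)$. For all $X \geq 16$ and $D \geq 1$,
\[ \#\{ N : X/2 < N \leq X,\ D(N) \leq D \} \ll D\,(\log X \log\log X)^2. \]
In particular, for every $\epsilon>0$, we have $D(N) \geq N/(\log N)^{2+\epsilon}$ for almost all integers $N$, and $D(p) \geq p/(\log p)^{3+\epsilon}$ for almost all primes $p$.
\end{theorem}

Since $D(N) \ll \psi(N)$, it follows that $D(N) = N^{1+o(1)}$ on a set of density one.

\begin{theorem} \label{height-thm}
Suppose that $C$ has an asymptote. For $X \geq 16$ and $Y \geq 1$, let $M(X,Y)$ be the number of $N \leq X$ such that $C \cap Y_0(N)$ contains a point of height greater than $Y$. Then
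\[ M(X,Y) \ll (X/Y)^{5/3} (\log X)^5. \]
If $C$ has geometric genus $0$, then
\[ M(X,Y) \ll X^{5/3}Y^{-8/3}(\log X)^6 + XY^{-1}(\log X)^4. \]
In particular, for almost all integers $N$ and for almost all primes $N$, every $s \in C\cap Y_0(N)$ satisfies $h(s) \leq N^{2/5}(\log N)^4$, and satisfies $h(s) \leq N^{1/4}(\log N)^3$ in the case of genus $0$.
\end{theorem}

In both theorems, the last assertion follows by applying the counting bound on dyadic intervals.

\subsection{Alternative statement in terms of modular polynomials}

Applying the theorems to a parametrised curve gives the following.

\begin{corollary}
Let $f_1,f_2 \in K(T)$ be non-constant, and suppose that their sets of poles in $\bP^1(\Kbar)$ are different. Let $\epsilon>0$. For almost all $N$, the numerator of $\Phi_N(f_1,f_2)$ has an irreducible factor over $K$ of degree at least $N/(\log N)^{2+\epsilon}$, and all its roots have height at most $N^{1/4+\epsilon}$.
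\end{corollary}

The simplest example is the reciprocal polynomial $T^{\psi(N)}\Phi_N(T,1/T)$.

\subsection{Previous results}

When the two coordinates have different degrees on $C$, Conjecture~\ref{conj} follows from the slow variation of heights under isogeny; see \cite{Hab10} and \cite{HP12}. Habegger and Pila combined this with isogeny estimates to obtain large Galois orbits, and hence the Zilber--Pink conjecture for asymmetric curves in $Y(1)^n$. The content of our theorems is therefore the case of equal degrees. For other recent work connected with Conjecture~\ref{conj}, see \cite{Fow}.

Without asymmetry, Andr\'e's $G$-function method \cite{And89} has been used to bound the height by a power of the degree at points which satisfy \emph{two} modular relations. This was done by Daw and Orr \cite{DO25} under a degeneration hypothesis, and by Papas \cite{Pap} for all Hodge generic curves in $Y(1)^3$. These bounds do not apply to points which satisfy a single relation.

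Two recent announcements bear on the problem. OpenAI has released a preprint on effective Zilber--Pink for mixed Shimura varieties, which we know only through its citation in \cite{ADEF}. According to \cite[\S 1.4]{Tur}, Alp\"oge has announced, among other results, a bound $p \ll d^4$ in Serre's uniformity problem over fields of degree $d$. For non-CM points of prime level $p$, that bound would give degree $\gg p^{1/4}$ and height $\ll p^{3/4}\log p$. For almost all $p$, our theorems give the exponent $1$ for the largest degree and the exponent $2/5$ for all the heights. We use neither announcement.

\subsection{Strategy}

An isogeny point $s$ carries an extra algebraic coordinate $w(s)$, a quotient of two discriminants. Near the asymptote, the points $(s,w(s))$ lie on a countable family of analytic curves, which we call leaves. The leaves do not depend on $N$, so points of many different levels accumulate on the same leaf. Moreover, the height of $s$ is accounted for by its proximity to the asymptote at finitely many places. The remaining places are excluded by comparing reduction types, as in \cite[Ch.~X]{And89}.

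Suppose that there are too many small Galois orbits, or too many orbits of large height. We construct a polynomial $P$ which vanishes on a small proportion of them. It is then extremely small on the leaves, and so vanishes on many more. This is Schneider's method, used for counting in the manner of Bombieri and Pila \cite{BP89} and Masser \cite{Mas11}. Extrapolation at isogenous points near a cusp goes back to \cite{BDGP96}.

To finish, we use a differential equation which is satisfied by all the leaves and has no non-zero algebraic solution. Elimination, in the style of the multiplicity estimates of Brownawell and Masser \cite{BM80}, gives a second polynomial which is coprime to $P$ and just as small on the leaves. The two polynomials then have too many common zeros.

\subsection{Outline of paper}

Section~\ref{sec:pre} fixes notation and estimates the height of $w(s)$. The leaves are described in section~\ref{sec:leaves} and their differential equation in section~\ref{sec:ode}. Section~\ref{sec:aux} contains the auxiliary construction, from which we derive two counting lemmas in section~\ref{sec:count}. The theorems are proved in section~\ref{sec:proofs}.

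\section{Preliminaries} \label{sec:pre}

\subsection{Isogeny points} \label{sec:points}

Since $Y_0(N)$ is symmetric, we may assume that the closure of $C$ contains $(\infty,a)$ with $a \neq \infty$. The theorems are unaffected by a finite extension of $K$. Taking a finite cover of the normalisation of the closure of $C$, we obtain:
\begin{enumerate}
\item a smooth projective geometrically irreducible curve $B$ over $K$, with non-constant functions $j_1,j_2 \in K(B)$ which define a dominant rational map to $C$;
\item a point $c \in B(K)$ at which $j_1$ has a pole and $j_2-a$ has a zero of order divisible by $6$.
\end{enumerate}
Fix a uniformiser $t \in K(B)$ at $c$ and write $\partial = d/dt$. For $s \in B(\Kbar)$, put $d(s) = [K(s):K]$ and, away from the poles, $h(s) = h(j_1(s))+h(j_2(s))$. Conjugates and orbits are always taken over $K$.

By Andr\'e's theorem \cite{And98}, a non-special curve in $Y(1)^2$ contains only finitely many points whose coordinates are both singular moduli. Let $Z \subset B(\Kbar)$ be a finite Galois-stable set which contains the preimages of these points and the poles of $j_1$, $j_2$ and $t$. We also include in $Z$ the poles of the coefficients of the polynomial $\cE$ of Lemma~\ref{ode}, whose construction does not involve $Z$.

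An \textbf{isogeny point of level $N$} is a point $s \in B(\Kbar)\setminus Z$ with $\Phi_N(j_1(s),j_2(s))=0$. The elliptic curves $E_1,E_2$ with invariants $j_1(s),j_2(s)$ then have no complex multiplication. Hence the cyclic isogeny $\varphi \colon E_1 \to E_2$ is unique up to sign, and $s$ determines its level $N = \deg\varphi$.

\subsection{Heights}

For a place $v$ of $K$, let $\bC_v$ be the completed algebraic closure of $K_v$. Its absolute value extends the standard one on $\bQ$, and we fix a $K$-embedding $\Kbar \subset \bC_v$. We use the height machine and the following standard facts \cite[Ch.~1 and~2]{BG06}.

\emph{Liouville's inequality.} If $L/K$ is finite, $\alpha \in L^\times$, and $\sigma$ runs over any set of $K$-embeddings $L \to \bC_v$, then
\[ \textstyle\sum_\sigma \log\abs{\sigma\alpha}_v \geq -[L:\bQ]\,h(\alpha). \]

\emph{Siegel's lemma} (Bombieri--Vaaler). A Galois-stable set of at most $n$ linear forms over $\Kbar$ in $m \geq 2n$ variables, each of height at most $T$, has a non-trivial common zero in $K^m$ of height $\ll T+\log m$.

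\emph{Gelfond's inequality.} A factor of a non-zero polynomial $P$ in two variables has projective height at most $h(P)+O(\deg P)$.

\begin{lemma} \label{bezout}
An isogeny point $s$ of level $N$ satisfies $d(s) \ll \psi(N)$ and $d(s)h(s) \ll \psi(N)\log 2N$.
\end{lemma}

\begin{proof}
Cohen \cite{Coh84} proved that $h(\Phi_N) \ll \psi(N)\log 2N$. Consider the resultant of $\Phi_N$ and an equation for $C$, with respect to either variable. It is a non-zero polynomial over $K$ of degree $\ll\psi(N)$ and height $\ll \psi(N)\log 2N$. The sum of the heights of its roots is therefore $\ll \psi(N)\log 2N$. The lemma follows because $[K(s):K(j_i(s))] \leq \deg j_i$.
\end{proof}

\subsection{The discriminant quotient}

Say that we are in the \textbf{balanced case} if $C$ has geometric genus $0$ and its coordinates have equal degrees. In that case we choose $f \in K(B)$ with divisor $(j_2)_\infty-(j_1)_\infty$, where $(\cdot)_\infty$ denotes the polar divisor. Otherwise we put $f=1$.

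Let $\Delta(E,\omega)$ be the discriminant of an elliptic curve with a non-zero invariant differential, so that $\Delta(E,\lambda\omega) = \lambda^{-12}\Delta(E,\omega)$. For an isogeny point $s$, define
\[ w(s) = f(s)\,\frac{\Delta(E_1,\varphi^*\omega)}{\Delta(E_2,\omega)}. \]
This is independent of $\omega$ and of the sign of $\varphi$. Hence $w(\sigma s)=\sigma w(s)$ for every $\sigma \in \mathrm{Gal}(\Kbar/K)$, and $w(s) \in K(s)^\times$.

\begin{lemma} \label{w-height}
For an isogeny point $s$ of level $N$,
\[ h(w(s)) \ll h(s)+\log 2N, \qquad \abs{h(j_1(s))-h(j_2(s))} \ll \log 2N. \]
In the balanced case, $h(w(s)) \ll \log 2N$.
\end{lemma}

\begin{proof}
Work over a number field over which $s$ and $\varphi$ are defined and $E_1,E_2$ are semistable. At each place $v$ of this field, define $\epsilon_v$ by
\begin{equation} \label{eq:local-w}
\log\abs{w(s)/f(s)}_v = \log^+\abs{j_2(s)}_v-\log^+\abs{j_1(s)}_v+\epsilon_v.
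\end{equation}

If $v$ is finite, choose N\'eron differentials $\omega_i$ at $v$. Then $\log\abs{\Delta(E_i,\omega_i)}_v = -\log^+\abs{j_i(s)}_v$. Also $\varphi^*\omega_2=\lambda\omega_1$ with $\abs{N}_v \leq \abs{\lambda}_v \leq 1$, since $\varphi$ and its dual extend to the N\'eron models. Thus $\abs{\epsilon_v} \leq -12\log\abs{N}_v$.

If $v$ is infinite, write $E_i = \bC/(\bZ+\tau_i\bZ)$ with $\tau_i$ in the standard fundamental domain. Then $\log\abs{\Delta(\tau_i)} = -\log^+\abs{j_i(s)}_v+O(1)$, and $\varphi$ is multiplication by a number $\lambda$ with
\begin{equation} \label{eq:degree}
\abs{\lambda}^2\im\tau_1 = N\im\tau_2.
\end{equation}
Thus $\abs{\epsilon_v} \ll \log 2N+\sum_i\log(2+\log^+\abs{j_i(s)}_v)$.

Add these bounds with the weights used to define $h$. By concavity of the logarithm, the weighted sum of the $\abs{\epsilon_v}$ is $\ll \log 2N+\log(2+h(s))$. This is $\ll\log 2N$ by Lemma~\ref{bezout}. The first assertion now follows from \eqref{eq:local-w}, and the second from \eqref{eq:local-w} and the product formula.

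In the balanced case, $\log\abs{f}_v+\log^+\abs{j_2}_v-\log^+\abs{j_1}_v$ is a Weil function for the zero divisor. It is therefore bounded, and it vanishes above all but finitely many places of $K$. This gives the last assertion.
\end{proof}

\section{Leaves at the asymptote} \label{sec:leaves}

Let $S$ be the finite set consisting of the infinite places of $K$ and the finite places with $\abs{a}_v>1$. For each $v \in S$, choose a small neighbourhood $U_v \subset B(\bC_v)$ of $c$ which $t$ identifies with a closed disc of radius $r_v<1$. Define the \textbf{depth} of a point $s \neq c$ at $v$ by
\[ y_v(s) = -\log\abs{t(s)}_v \ \text{ if } s \in U_v, \qquad y_v(s)=0 \ \text{ otherwise}. \]

\begin{lemma} \label{depth}
For every isogeny point $s$,
\[ h(s) \ll 1+\frac{1}{d(s)}\sum_{v\in S}\sum_{s'} y_v(s') \ll 1+h(s), \]
where $s'$ runs over the conjugates of $s$.
\end{lemma}

\begin{proof}
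The second inequality follows from Liouville's inequality for $t(s)$. For the first, note that the divisor $(c)$ is ample. Hence $h(s) \ll 1+h_c(s)$, where $h_c$ is a non-negative height attached to $(c)$. We bound the local heights which make up $h_c$.

Let $v \notin S$. Then $j_1$ is non-integral and $j_2$ is integral on a $v$-adic neighbourhood of $c$. For all but finitely many $v$, this neighbourhood may be taken to be the full residue disc of $c$ in a fixed smooth model. Potentially good reduction is preserved by isogeny, so the neighbourhood contains no isogeny point. The places outside $S$ therefore contribute $O(1)$ in total.

At $v \in S$, the local height of $s'$ is at most $y_v(s')+O(1)$.
\end{proof}

We regard $j$ and $\Delta = q\prod_{n\geq1}(1-q^n)^{24}$ as functions of either $q$ or $\tau$. We may assume that the following functions are analytic on a disc slightly larger than $U_v$. First, there is a function $q_1$ which vanishes only at $c$ and satisfies $j(q_1)=j_1$. The product $f\Delta(q_1)$ is analytic at $c$.

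If $v$ is infinite, there is a function $\tau_2$ with values in the upper half-plane such that $j(\tau_2)=j_2$. When $a \in \{0,1728\}$, this uses the divisibility by $6$ in section~\ref{sec:points}. The \textbf{leaves} at $v$ are the functions
\[ W_{m,n} = \frac{f\,\Delta(q_1)}{(m\tau_2+n)^{12}\Delta(\tau_2)}, \qquad (m,n) \in \bZ^2\setminus\{0\}. \]
If $v$ is finite, there is a function $q_2$ of constant absolute value in $(0,1)$ such that $j(q_2)=j_2$. The leaves at $v$ are the functions
\[ W_n = \frac{f\,\Delta(q_1)}{n^{12}\Delta(q_2)}, \qquad n \geq 1. \]
When working with levels at most $X$, we use only the leaves $W_n$ with $n \leq X$. With this convention, every leaf satisfies
\begin{equation} \label{eq:leaf-bound}
\sup\nolimits_{U_v}\abs{W}_v \ll X^{12}.
\end{equation}
An isogeny point $s \in U_v$ \textbf{lies on} the leaf $W$ if $w(s)=W(s)$.

\begin{lemma} \label{leaves}
Let $v \in S$ and $y \geq 1$. The isogeny points of level at most $X$ and depth at least $y$ at $v$ lie on $O(X/y)$ leaves. If there is such a point, then $y \ll X$.
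\end{lemma}

\begin{proof}
Let $s$ be such a point, of level $N$. Then $-\log\abs{q_1(s)}_v \gg y$.

If $v$ is infinite, write $q_1(s)=e^{2\pi i\tau_1}$. The isogeny is multiplication by some $\lambda$ with $\lambda(\bZ+\tau_1\bZ) \subset \bZ+\tau_2(s)\bZ$. Thus $\lambda=m\tau_2(s)+n$ for some integers $m,n$, and $s$ lies on $W_{m,n}$. By \eqref{eq:degree}, we have $1 \leq m^2+n^2 \ll N/y$.

If $v$ is finite, then $E_1$ and $E_2$ are Tate curves over $\bC_v$. By Tate's description of their isogenies \cite{Tat95}, one of $\pm\varphi$ is induced by $z \mapsto z^n$, where $n$ is a positive divisor of $N$ and $q_1(s)^n=q_2(s)^{N/n}$. This map multiplies $dz/z$ by $n$, so $s$ lies on $W_n$. Taking absolute values gives $1 \leq n^2 \ll N/y$.
\end{proof}

\begin{lemma} \label{top}
Let $v$ be an infinite place. For every sufficiently large $N$, there is an isogeny point $s_N$ of level $N$ which lies on $W_{0,1}$ and has $y_v(s_N) \gg N$.
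\end{lemma}

\begin{proof}
Write $q_1=z^e$, where $z$ is a holomorphic coordinate at $c$. Apply Rouch\'e's theorem on a fixed small circle about $c$. For large $N$, the equation $z=\exp(2\pi iN\tau_2/e)$ has a solution $s_N \neq c$, and $y_v(s_N) \gg N$.

At this point $j_1=j(N\tau_2)$. Thus $s_N$ is a zero of the non-zero function $\Phi_N(j_1,j_2) \in K(B)$, and so is algebraic. It is not in $Z$ when $N$ is large. The inclusion $\bZ+N\tau_2\bZ \subset \bZ+\tau_2\bZ$ induces the cyclic isogeny, so $\lambda=1$.
\end{proof}

\section{A differential equation for the leaves} \label{sec:ode}

\begin{lemma} \label{ode}
There is a polynomial $\cE \in K(B)[w_0,w_1,w_2,w_3]$ such that the equation
\[ \cE(W,\partial W,\partial^2W,\partial^3W)=0 \]
is satisfied by every leaf, at every $v \in S$, but by no non-zero function which is algebraic over $K(B)$.
\end{lemma}

\begin{proof}
Let $\theta=q\,d/dq$, and let $\mathsf{E}_2,\mathsf{E}_4$ be the normalised Eisenstein series. Put $g=\theta j$. We have
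\[ \theta\Delta=\mathsf{E}_2\Delta, \qquad \theta \mathsf{E}_2=(\mathsf{E}_2^2-\mathsf{E}_4)/12, \qquad \theta g=\mathsf{E}_2g/6+g_4, \]
where $g_4$ is a meromorphic modular form of weight $4$. Hence $V=d\log\Delta/dj=\mathsf{E}_2/g$ satisfies
\[ \frac{dV}{dj}=-\frac{V^2}{12}-\frac{g_4}{g^2}\,V-\frac{\mathsf{E}_4}{12g^2}. \]
The coefficients lie in $\bQ(j)$. This is an identity of $q$-series, so it is valid at every place. Pulling it back by $j_i$, we obtain $\alpha_i,\beta_i \in K(B)$ such that
\begin{equation} \tag{$\mathrm{R}_i$}
\partial V_i=-V_i^2/12+\alpha_iV_i+\beta_i
\end{equation}
holds for $V_i=\partial\log\Delta(q)$, whenever $q$ is a local analytic solution of $j(q)=j_i$.

We first describe the solutions of $(\mathrm{R}_i)$ over $\bC$. The substitution $V_i=12\,\partial\phi/\phi$ gives a linear equation of order $2$ for $\phi$. Let $\tau_i$ be a local solution of $j(\tau_i)=j_i$. Applying the preceding paragraph to $\tau_i$ and to $-1/\tau_i$, we find the solutions $\Delta(\tau_i)^{1/12}$ and $\tau_i\Delta(\tau_i)^{1/12}$ of the linear equation. The local solutions of $(\mathrm{R}_i)$ are therefore
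\[ \partial\log\bigl((m\tau_i+n)^{12}\Delta(\tau_i)\bigr), \qquad (m:n) \in \bP^1(\bC). \]
Monodromy acts on these through a subgroup of finite index in $\mathrm{PSL}_2(\bZ)$. Such a subgroup has no finite orbit on $\bP^1(\bC)$. Thus $(\mathrm{R}_i)$ has no algebraic solution.

Given a function $u$, put
\[ A=\alpha_1-\alpha_2-u/6, \qquad G=\partial u+u^2/12-\alpha_1u-\beta_1+\beta_2. \]
If $V_2$ solves $(\mathrm{R}_2)$, then $V_2+u$ solves $(\mathrm{R}_1)$ if and only if $G=AV_2$. In that case,
\begin{equation} \label{eq:ode}
A\,\partial G-G\,\partial A+G^2/12-\alpha_2AG-\beta_2A^2=0.
\end{equation}
For every leaf $W$, the function $u=\partial W/W-\partial f/f$ is the difference of a solution of $(\mathrm{R}_1)$ and a solution of $(\mathrm{R}_2)$. So it satisfies \eqref{eq:ode}. We define $\cE$ by substituting this expression for $u$ in \eqref{eq:ode} and multiplying by a power of $W$ to clear denominators.

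It remains to show that \eqref{eq:ode} has no algebraic solution $u$. Suppose that it has one. If $A \neq 0$, then $G/A$ is an algebraic solution of $(\mathrm{R}_2)$, which is impossible.

If $A=0$, then $u \in K(B)$ and \eqref{eq:ode} gives $G=0$. Addition of $u$ is then a bijection from the solutions of $(\mathrm{R}_2)$ to those of $(\mathrm{R}_1)$. All solutions of $(\mathrm{R}_2)$ are single-valued around $c$, because $\tau_2$ is holomorphic there. But the solution $\partial\log(\tau_1^{12}\Delta(\tau_1))$ of $(\mathrm{R}_1)$ is not, because a loop around $c$ translates $\tau_1$ by a non-zero integer. This is a contradiction.
\end{proof}

Let $\cR$ be the ring of regular functions on $B\setminus Z$. Introduce indeterminates $p_{kl}$, for $k+l \leq 3$, which stand for the partial derivatives $\partial_t^k\partial_w^lP$ of a polynomial $P(t,w)$. For $i=1,2,3$, the chain rule expresses the $i$-th derivative of $P(t,W(t))$ as a universal polynomial
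\[ F_i=p_{01}w_i+(\text{a polynomial in the } p_{kl} \text{ and } w_1,\dots,w_{i-1}), \]
where $w_i$ stands for $\partial^iW$. After inverting $p_{01}$, the equations $F_i=0$ can be solved successively for $w_1,w_2,w_3$. Hence there is an identity
\begin{equation} \label{eq:elim}
p_{01}^{\,\mu}\,\cE=\cD+A_1F_1+A_2F_2+A_3F_3
\end{equation}
with $\mu \geq 0$, $\cD \in \cR[p_{kl},w_0]$ and $A_i \in \cR[p_{kl},w_0,\dots,w_3]$. We fix one such identity.

For $P \in K[t,w]$, let $\cD(P) \in \cR[w]$ be obtained from $\cD$ by substituting the partial derivatives of $P$ for the $p_{kl}$ and $w$ for $w_0$.

\begin{lemma} \label{coprime}
Let $P \in K[t,w]$ be squarefree and not divisible by $w$. Suppose that its degrees in $t$ and $w$ are at most $\delta_1$ and $\delta_2$, where $\delta_1,\delta_2 \geq 1$. Then there are $O(\delta_1\delta_2)$ isogeny points $s$ such that $P$ and $\cD(P)$ both vanish at $(s,w(s))$.
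\end{lemma}

\begin{proof}
This is clear if $P \in K[t]$. Otherwise, let $W$ be any root of $P$ in an algebraic closure of $K(B)$. It is a non-zero simple root, and the $F_i$ vanish at $W$. By \eqref{eq:elim} and Lemma~\ref{ode}, $\cD(P)$ does not vanish at $W$.

The resultant of $P$ and $\cD(P)$ with respect to $w$ is therefore a non-zero element of $\cR$. Both polynomials have degree $O(\delta_2)$ in $w$, and their coefficients have poles of order $O(\delta_1)$ along $Z$. So the resultant has $O(\delta_1\delta_2)$ zeros.
\end{proof}

\section{The auxiliary polynomial} \label{sec:aux}

Throughout this section and the next, fix $v \in S$, $X \geq 16$ and $H \geq \log X$. Let $\Sigma$ be the set of isogeny points of level at most $X$ and height at most $H$. Put
\[ H'=\log X \ \text{ in the balanced case}, \qquad H'=H \ \text{ otherwise}. \]
By Lemma~\ref{w-height}, we have $h(w(s)) \ll H'$ for $s \in \Sigma$.

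Fix also a real number $y \geq 2\log(6/r_v)$, and call a point \textbf{deep} if its depth at $v$ is at least $y$. All constants are independent of $X$, $H$ and $y$.

For a subset $\Omega \subset \Sigma$ and a deep point $s \in \Sigma$, let $k_\Omega(s)$ be the largest number of deep points of $\Omega$ on a single leaf through $s$. Put $k_\Omega(s)=0$ if $s$ is not deep.

\begin{proposition} \label{key}
There are constants $C_1,C_2 \geq 1$ with the following property. If $\Omega \subset \Sigma$ is Galois-stable, then at most $C_2\,\#\Omega$ points $s \in \Sigma$ satisfy
\begin{equation} \label{eq:threshold}
\frac{y}{d(s)}\sum_{s'}k_\Omega(s') \geq C_1\bigl(\sqrt{\#\Omega\cdot HH'}+H\bigr),
\end{equation}
where $s'$ runs over the conjugates of $s$.
\end{proposition}

\begin{proof}
We may assume that $n=\#\Omega$ is positive. Put
\[ T=\sqrt{nHH'}+H, \qquad \delta_1=\bigl\lceil\sqrt{nH'/H}\,\bigr\rceil, \qquad \delta_2=\lceil 2n/\delta_1\rceil. \]
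Since $\log X \leq H' \leq H$, we have
\[ 2n \leq \delta_1\delta_2 \leq 3n, \qquad \delta_1H+\delta_2H' \ll T. \]

\emph{Construction.} By Siegel's lemma, there is a non-zero $P \in K[t,w]$, of degrees at most $\delta_1$ and $\delta_2$ and of height $\ll T$, which vanishes at $(t(s),w(s))$ for every $s \in \Omega$. Replace $P$ by the product of its distinct irreducible factors other than $w$. It still vanishes at these points, because $w(s) \neq 0$, and its height is still $\ll T$ by Gelfond's inequality. Scale $P$ so that one coefficient is $1$. Then all its coefficients have $v$-adic absolute value at most $e^{O(T)}$.

\emph{Local estimate.} Let $s' \in \Sigma$ be deep. Choose a leaf $W$ through $s'$ which carries $k=k_\Omega(s')$ deep points of $\Omega$, and let $F(t)=P(t,W(t))$. By \eqref{eq:leaf-bound}, we have $\abs{F}_v \leq e^{O(T)}$ on the disc $\abs{t}_v \leq r_v$.

The function $F$ has $k$ distinct zeros $t_1,\dots,t_k$ with $\abs{t_i}_v \leq e^{-y}$. Applying the maximum principle to $F/\prod(t-t_i)$, we find that
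\[ \abs{F(t)}_v \leq e^{O(T)}(6e^{-y}/r_v)^k \leq e^{O(T)-ky/2} \qquad \text{for } \abs{t}_v \leq 2e^{-y}. \]
By Cauchy's inequality,
\[ \log\abs{\partial^iF(t(s'))}_v \leq -ky/2+O(T+y), \qquad 0 \leq i \leq 3. \]
These estimates are valid whether $v$ is infinite or finite.

Now evaluate \eqref{eq:elim} along $W$ at $s'$. The left-hand side vanishes by Lemma~\ref{ode}. In the polynomials $A_i$, the partial derivatives of $P$ and the derivatives of $W$ have absolute value at most $e^{O(T)}$. The coefficients are fixed rational functions, so they have absolute value at most $e^{O(y_v(s'))}$. Hence, both for $Q=P$ and for $Q=\cD(P)$,
\begin{equation} \label{eq:small}
\log\abs{Q(s',w(s'))}_v \leq -k_\Omega(s')\,y/2+O(T+y_v(s')).
\end{equation}

\emph{Extrapolation.} Let $s \in \Sigma$ satisfy \eqref{eq:threshold}, and let $Q$ be either of these polynomials. The number $Q(s,w(s))$ lies in $K(s)$ and has height $\ll T$. Its conjugates are the numbers $Q(s',w(s'))$.

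Suppose that it is non-zero. Sum \eqref{eq:small} over the deep conjugates of $s$. Their depths add up to $O(d(s)H)$ by Lemma~\ref{depth}, so Liouville's inequality gives
\[ y\sum_{s'}k_\Omega(s') \ll d(s)\,T. \]
This contradicts \eqref{eq:threshold} if $C_1$ is large enough.

Thus $P$ and $\cD(P)$ both vanish at $(s,w(s))$. By Lemma~\ref{coprime}, the number of such $s$ is $O(\delta_1\delta_2)=O(n)$.
\end{proof}

\section{Galois orbits on the leaves} \label{sec:count}

Let $d \geq 1$, and consider a family of $M$ distinct orbits in $\Sigma$, each of size between $d$ and $2d$. We apply Proposition~\ref{key} first to a single leaf and then to many leaves at once.

\begin{lemma} \label{one-leaf}
If a leaf carries $k$ deep points from these orbits, then
\[ k \ll d+\frac{dH}{y}+\frac{d^3HH'}{y^2}. \]
\end{lemma}

\begin{proof}
Suppose that the $k$ points belong to exactly $R$ orbits, and put $b=5C_2$. If $R<b$, then $k \leq 2bd$.

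Otherwise, let $\Omega$ be the union of the $\lceil R/b\rceil$ orbits which contain the most of these points. Then $\Omega$ contains at least $k/b$ of them, and $\#\Omega \leq 4dR/b$. The $R$ orbits have at least $dR>C_2\,\#\Omega$ points altogether, so one of their points fails \eqref{eq:threshold}. This point has a deep conjugate on the given leaf. Since $\#\Omega \leq dk$, we obtain
\[ \frac{yk}{2bd}<C_1\bigl(\sqrt{dkHH'}+H\bigr), \]
and the lemma follows.
\end{proof}

\begin{lemma} \label{many-leaves}
Suppose that there is a set of $L$ leaves on which each of the $M$ orbits has at least $n$ deep points, where $n$ is a positive integer. Then either $M \ll L$ or
\[ \frac{yn^2M}{dL} \ll \sqrt{dMHH'}+H. \]
\end{lemma}

\begin{proof}
Mark exactly $n$ such points in each orbit, and assign each marked point to one of the $L$ leaves on which it lies. For orbits $o$ and $o'$, let $a(o,o') \leq n^2$ be the number of pairs of marked points in $o \times o'$ which are assigned to the same leaf. Put $a(o)=\sum_{o'}a(o,o')$.

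The leaves which receive fewer than $Mn/(4L)$ marked points receive at most $Mn/4$ in total. So at least $M/2$ orbits have $n/2$ or more of their marked points on the other leaves. We call these orbits rich. Each rich orbit satisfies
\[ a(o) \geq Mn^2/(8L). \]

Put $\rho=1/(16C_2)$. We may assume that $M \geq 64L/\rho$. Select each orbit independently with probability $\rho$, and let $\Omega$ be the union of the selected orbits. Let $a_\Omega(o)$ be the sum of $a(o,o')$ over the selected $o'$. Then
\[ \sum_{s' \in o}k_\Omega(s') \geq a_\Omega(o). \]
The random variable $a_\Omega(o)$ has mean $\rho a(o)$ and variance at most $\rho n^2a(o)$. If $o$ is rich, Chebyshev's inequality bounds the probability that $a_\Omega(o)<\rho a(o)/2$ by
\[ \frac{4n^2}{\rho a(o)} \leq \frac{32L}{\rho M} \leq \frac12. \]

Suppose that
\[ \frac{y}{2d}\cdot\frac{\rho Mn^2}{16L} \geq C_1\bigl(\sqrt{2dMHH'}+H\bigr). \]
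Since $\#\Omega \leq 2dM$, the points of each rich orbit then satisfy \eqref{eq:threshold} with probability at least $1/2$. So the expected number of points which satisfy \eqref{eq:threshold} is at least $dM/4$. By Proposition~\ref{key}, it is at most $2C_2\rho dM=dM/8$. This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{degree-thm} and \ref{height-thm}} \label{sec:proofs}

We may assume that $X$ is large. Write $\cL=\log X$.

\begin{proof}[Proof of Theorem~\ref{degree-thm}]
Fix an infinite place $v$. For $X/2<N \leq X$, the points $s_N$ of Lemma~\ref{top} are distinct and lie on the same leaf. They all have depth at least $y$, for some $y \gg X$. If $D(N) \leq D$, then $d(s_N) \ll D$.

Consider those $s_N$ with $d \leq d(s_N)<2d$, where $d$ is a power of $2$. We have $\psi(N) \ll X\log\cL$. By Lemma~\ref{bezout}, we may therefore take
\[ H=C_3X\cL(\log\cL)/d \]
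for a suitable constant $C_3$. If there is any such point, the same lemma shows that $H \geq \cL$, provided that $C_3$ is large enough. By Lemma~\ref{one-leaf}, the number of these points is
\[ \ll d+dH/X+d^3H^2/X^2 \ll d\,(\cL\log\cL)^2. \]
Summing over the powers of $2$ with $d \ll D$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{height-thm}]
Both bounds are trivial if $Y \ll \cL$, so we assume that $Y/\cL$ exceeds a sufficiently large constant. Every point of $C \cap Y_0(N)$ of height greater than $Y$ is then the image of an isogeny point of level $N$.

If $C$ has genus $0$ and its coordinates have different degrees, then the height machine and Lemma~\ref{w-height} give $h(s) \ll \cL$, so there is nothing to count. Thus for the second bound we need only treat the balanced case.

For each level counted by $M(X,Y)$, choose one orbit of isogeny points of that level and of height greater than $Y$. These orbits are distinct. Attach to each of them the powers of $2$, $d$ and $H$, for which its size lies in $[d,2d)$ and its height lies in $(H/2,H]$.

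By Lemma~\ref{depth}, the depths of the points of the orbit, summed over $v \in S$, total $\gg dH$. Depths smaller than a suitably small multiple of $H$ account for at most half of this total. All depths are $O(X)$, by Lemma~\ref{leaves}. Sorting the remaining depths into dyadic ranges, we find a place $v \in S$ and a power of $2$, $y$, such that
\[ H \ll y \ll X \]
and the orbit has at least $n=\lceil c_0dH/(y\cL)\rceil$ points of depth at least $y$ at $v$. Here $c_0>0$ is a constant. By Lemma~\ref{leaves}, these points lie on a set of $L \ll X/y$ leaves which depends only on $v$, $y$ and $X$.

Let $M$ be the number of chosen orbits with given parameters $(H,d,v,y)$. We have
\[ yn/d \gg H/\cL, \qquad n/L \gg dH/(X\cL). \]
Some leaf carries at least $Mn/L$ deep points from these orbits. Lemma~\ref{one-leaf}, together with $y \gg H$, gives $Mn/L \ll d+d^3H'/H$. Hence
\begin{equation} \label{eq:first}
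M \ll \frac{X\cL}{H}+\frac{X\cL\,d^2H'}{H^2}.
\end{equation}
By Lemma~\ref{many-leaves}, either $M \ll X/H$ or
\[ \frac{MdH^2}{X\cL^2} \ll \sqrt{dMHH'}+H. \]
In both cases,
\begin{equation} \label{eq:second}
M \ll \frac{X\cL^2}{H}+\frac{X^2\cL^4H'}{dH^3}.
\end{equation}

We eliminate $d$ by taking the geometric mean of the last terms of \eqref{eq:first} and \eqref{eq:second}, with weights $1/3$ and $2/3$. This gives
\[ M \ll X\cL^2H^{-1}+X^{5/3}\cL^3H'H^{-8/3}. \]
For each $H$ there are $O(\cL^2)$ choices of $(d,v,y)$. It remains to sum over the powers of $2$ with $Y<H \ll X$, and these sums are geometric.

In general $H' \leq H$ and $X/H \ll (X/H)^{5/3}$, so
\[ M(X,Y) \ll (X/Y)^{5/3}\cL^5. \]
In the balanced case $H'=\cL$, so
\[ M(X,Y) \ll XY^{-1}\cL^4+X^{5/3}Y^{-8/3}\cL^6. \qedhere \]
\end{proof}

\begin{thebibliography}{BDGP96}

\bibitem[And89]{And89}
Y.~Andr\'e, ``G-functions and geometry'', Aspects of Mathematics E13, Vieweg, Braunschweig, 1989.

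\bibitem[And98]{And98}
Y.~Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. \textbf{505} (1998), 203--208.

\bibitem[ADEF]{ADEF}
V.~Aslanyan, G.~A. Dill, S.~Eterovi\'c and G.~Fowler, \emph{Generic Zilber--Pink for Shimura varieties}, preprint, arXiv:2612.22702.

\bibitem[BDGP96]{BDGP96}
K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain and G.~Philibert, \emph{Une preuve de la conjecture de Mahler--Manin}, Invent. Math. \textbf{124} (1996), 1--9.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, ``Heights in Diophantine geometry'', Cambridge University Press, 2006.

\bibitem[BP89]{BP89}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[BM80]{BM80}
W.~D. Brownawell and D.~W. Masser, \emph{Multiplicity estimates for analytic functions I}, J. Reine Angew. Math. \textbf{314} (1980), 200--216.

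\bibitem[Coh84]{Coh84}
P.~Cohen, \emph{On the coefficients of the transformation polynomials for the elliptic modular function}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 389--402.

\bibitem[DO25]{DO25}
C.~Daw and M.~Orr, \emph{Zilber--Pink in a product of modular curves assuming multiplicative degeneration}, Duke Math. J. \textbf{174} (2025), 2877--2926.

\bibitem[Fow]{Fow}
G.~Fowler, \emph{Andr\'e's theorem and weakly bounded height}, preprint, arXiv:2606.29369.

\bibitem[Hab10]{Hab10}
P.~Habegger, \emph{Weakly bounded height on modular curves}, Acta Math. Vietnam. \textbf{35} (2010), 43--69.

\bibitem[HP12]{HP12}
P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. \textbf{148} (2012), 1--27.

\bibitem[Mas11]{Mas11}
D.~Masser, \emph{Rational values of the Riemann zeta function}, J. Number Theory \textbf{131} (2011), 2037--2046.

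\bibitem[Pap]{Pap}
G.~Papas, \emph{The Zilber--Pink conjecture for curves in $Y(1)^3$}, preprint, arXiv:2611.39180.

\bibitem[Tat95]{Tat95}
J.~Tate, \emph{A review of non-Archimedean elliptic functions}, in ``Elliptic curves, modular forms, and Fermat's last theorem'', International Press, 1995, 162--184.

\bibitem[Tur]{Tur}
G.~C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, preprint, arXiv:2612.13015.

\end{thebibliography}

\end{document}
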